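\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\Cod}{\mathsf{C}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\powf}{\mathcal{P}_f}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

\title{Companions, Couplings and Uniform Causality}
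\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pous and Rot proved that, for a polynomial functor, the operations on the
final coalgebra definable by a distributive law are the causal ones, and
that the final distributive law, or companion, is the codensity monad of
the final sequence. Their method does not reach nondeterministic or
probabilistic systems. We determine the expressive power of distributive
laws for a class of functors that also covers image-finite transition
systems, Markov chains and Segala systems. An operation is definable if
and only if it is \emph{uniformly causal}: it preserves the approximants
of bisimilarity in every arity, and not only the binary ones. For finitary
functors and operations, this means causality together with a bound on
branching. The characterisation holds for every finitary functor that
weakly preserves pullbacks and sends finite sets to sets of size at most
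$\aleph_1$, and it fails at $\aleph_2$. We also prove converses for
finitary functors with an infinite final coalgebra: up to the value at the
empty set, all causal functions are definable exactly when the functor is
analytic, and the codensity monad is the companion exactly when the
functor is polynomial. In particular, it is not the companion of the
finite powerset functor.
\end{abstract}

\maketitle

\section{Introduction}

Operations on infinite behaviours are usually specified by saying how one
step of the result is obtained from one step of the arguments. Stream
differential equations have this form, and so do the rules of process
calculi, such as those for interleaving:
\[
  \frac{x\to x'}{x\parallel y\to x'\parallel y}
  \qquad\qquad
  \frac{y\to y'}{x\parallel y\to x\parallel y'}
\]
Since the work of Turi and Plotkin~\cite{TP97}, such specifications have
been understood as \emph{distributive laws} $GB\Rightarrow BG$ of a syntax
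functor $G$ over a behaviour functor $B$. A distributive law defines
operations on the final $B$-coalgebra, and these may be used freely in
corecursive definitions and in bisimulation proofs~\cite{Bartels04,BPPR17}.
This raises a basic question: \emph{which operations can be defined in this
way?}

For streams~\cite{HKR17} and languages~\cite{RBR16} the answer is the
\emph{causal} operations, for which the first $n$ steps of the result
depend only on the first $n$ steps of the arguments. Pous and
Rot~\cite{PR19} extended this answer to all polynomial functors. They did
so by showing that the final distributive law over such a functor, its
\emph{companion}, is the codensity monad of its final sequence. They also
observed that their argument does not apply to the finite powerset functor
$\powf$, and left open whether the codensity monad is nevertheless its
companion. Thus transition systems, for which distributive laws were
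brought into semantics in the first place, were not covered.

\medskip

An example shows what goes wrong. View the elements of the final
$\powf$-coalgebra as finite sets of such elements, and consider
\begin{equation}\label{eq:early}
  f(x)=\{\emptyset\}\cup\{\{z\}\mid z\in y\in x\}\,.
\end{equation}
This operation resolves in its first step a choice that $x$ only makes in
its second. It is causal. Yet the guarded equation $x=\{f(x)\}$ has no
solution: $f(x)$ would have to contain all of $\emptyset$,
$\{\emptyset\}$, $\{\{\emptyset\}\}$, and so on. Hence $f$ is not
definable by a distributive law. The cause is that the \emph{number} of
transitions of $f(x)$ cannot be bounded by looking at one step of $x$.
Comparing behaviours two at a time does not reveal this, but comparing
infinitely many at once does.

We therefore use bisimulations of arbitrary arity, and call an operation
\emph{uniformly causal} if it preserves the finite approximants of
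bisimilarity in every arity (Section~\ref{sec:uniform}). In the finitary
case this has a simple meaning. An operation is uniformly causal if it is
causal and, whenever the arguments range over a set that shows finitely
many branching shapes in its first $n$ steps, so do the results.

\medskip

Our main result is that \emph{an operation is definable by a distributive
law if and only if it is uniformly causal} (Theorem~\ref{thm:main}).
Abstract GSOS specifications define nothing more. The theorem applies to
algebras for arbitrary functors, and to every behaviour functor obtained by
composition, products and coproducts from
\begin{itemize}
\item finitary functors that weakly preserve pullbacks and send finite
  sets to sets of size at most $\aleph_1$, such as $\powf$; and
\item the functors of finitely supported distributions and measures.
\end{itemize}
This class contains the polynomial functors, as well as the functors for
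image-finite labelled transition systems, Markov chains and Segala
systems. One consequence is an exact link between the coalgebraic and the
lattice-theoretic accounts of coinduction up-to: an algebra is definable if
and only if its contextual closure lies below the lattice-theoretic
companion in every arity (Theorem~\ref{thm:lattice}).

The difficulty is to build a \emph{natural} transformation. For a
polynomial functor, the successors of a state occupy named positions, so an
operation has one derivative for each position. The successors in a set or
a distribution have no names, and they merge and split as the arguments
vary. We show that they can still be tracked, by a choice of couplings
that is compatible with all reindexings and with all depths of observation
at once (Section~\ref{sec:couplings}).

\medskip

In Section~\ref{sec:converse} we prove converses, which give the exact
scope of both our theorem and that of Pous and Rot. Let $B$ be finitary,
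with an infinite final coalgebra. Up to the value of $B$ at the empty set:
\begin{itemize}
\item all bounded causal functions are definable only if $B$ weakly
  preserves pullbacks;
\item all causal functions are definable if and only if $B$ is analytic;
\item equality of open terms in the companion is equality of their closed
  instances if and only if all maps $B(X\times Y)\to BX\times BY$ are
  injective;
\item the codensity monad is the companion if and only if $B$ is
  polynomial.
\end{itemize}
The last item answers the above question on $\powf$ negatively, and the
third addresses the question on open terms raised
in~\cite[Section~13]{PR19}. We do not study the existence of companions,
and the precise statements below do not depend on it.

Section~\ref{sec:negative} shows that the main theorem fails for the
countable powerset, and also for a finitary functor that weakly preserves
pullbacks but takes values of size $\aleph_2$. Related and future work are
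discussed in Sections~\ref{sec:rw} and~\ref{sec:fw}.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC, with endofunctors on $\Set$. A natural number $m$ is
identified with $\{0,\dots,m-1\}$, and $\pi_i$ denotes a product
projection. For any functor $F$, element $x\in FX$ and map
$h\colon X\to Y$, we write $x[h]$ for $Fh(x)$. A functor is
\emph{polynomial} if it is a coproduct of functors $(-)^V$. It is
\emph{analytic}~\cite{Joyal86} if it is a coproduct of functors
$(-)^m/\Gamma$, with $m$ finite and $\Gamma$ a group of permutations of
$m$. It \emph{weakly preserves pullbacks} if, whenever $x[h]=x'[h']$ for
$h\colon X\to Y$ and $h'\colon X'\to Y$, some element of $F(X\times_YX')$
projects to $x$ and $x'$. Polynomial and analytic functors have this
property. So do $\powf$, the functor $\D$ of finitely supported probability
distributions, and the functor $\mathcal M$ of finitely supported measures
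with values in $[0,\infty)$.

\subsection{Final sequence}

The final coalgebra of $B$ is written $(Z,\zeta)$, or $(Z_B,\zeta_B)$.
\emph{Final coalgebras are assumed to be non-empty}; this only excludes the
constantly empty functor. The \emph{final sequence} $\bar B$ is the
ordinal-indexed cochain with $B_0=1$, $B_{\gamma+1}=BB_\gamma$, and limits
at limit ordinals. For $n<\omega$ define surjections
$\xi_n\colon Z\to B_n$ by $\xi_0={!}$ and $\xi_{n+1}=B\xi_n\circ\zeta$.
Their kernels $\equiv_n$ form a decreasing sequence, and we extend them
pointwise to tuples. A function $f\colon Z_A^X\to Z_B$ is \emph{causal} if
$w\equiv_nw'$ implies $f(w)\equiv_nf(w')$ for all $n$.

\subsection{Distributive laws}

As in~\cite{PR19}, we allow the arguments and the result of an operation to
have different types. Let $A$ and $B$ have final coalgebras. A
\emph{distributive law} is a natural transformation
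$\lambda\colon GA\Rightarrow BG$. It \emph{induces} the unique map
$\beta\colon GZ_A\to Z_B$ with
$\zeta_B\circ\beta=B\beta\circ\lambda_{Z_A}\circ G\zeta_A$. More generally,
a \emph{GSOS law} $\lambda\colon G(A\times\Id)\Rightarrow BG$ induces the
unique $\beta$ with
$\zeta_B\circ\beta=B\beta\circ\lambda_{Z_A}\circ G\langle\zeta_A,\id\rangle$.

An \emph{operation} is a map $\alpha\colon FZ_A\to Z_B$, for some functor
$F$; it is an \emph{algebra} if $A=B$. It is \emph{definable} if
$\alpha=\beta\circ\kappa_{Z_A}$, where $\beta$ is induced by a distributive
law and $\kappa\colon F\Rightarrow G$ is natural. Definability by a GSOS
law is defined likewise. An abstract GSOS specification
$F(B\times\Id)\Rightarrow BF^*$ extends to a GSOS law for the free monad
$G=F^*$, which defines the algebra of the specification~\cite{LPW04}.

Given a distributive law, we think of $s\in GX$ as an open term with
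variables in $X$. Its \emph{semantics} is the function
$\sem s\colon Z_A^X\to Z_B$, $w\mapsto\beta(s[w])$. By the Yoneda lemma,
the definable functions are exactly those of the form $\sem s$. For
$w\colon Y\to Z_A$ put $\hat w=\zeta_A^{-1}\circ Aw\colon AY\to Z_A$.
Naturality of $\lambda$ gives, for $s\in GAY$,
\begin{equation}\label{eq:unfold}
  \zeta_B(\sem s(\hat w))=\lambda_Y(s)\,[\,t\mapsto\sem t(w)\,]\,.
\end{equation}
A \emph{morphism} $(G,\lambda)\to(G',\lambda')$ is a natural transformation
$\kappa$ with $\lambda'\circ\kappa A=B\kappa\circ\lambda$. By finality,
morphisms preserve the semantics of terms. For $A=B$, a final distributive
law is called the \emph{companion} of $B$.

\subsection{Supports and shapes}

Suppose that $B$ preserves intersections, and in particular injections. We
regard $BY$ as a subset of $BX$ when $Y\subseteq X$. Each $x\in BX$ then
has a \emph{support} $\supp x$, the least $Y$ with $x\in BY$. We have
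$\supp(x[h])\subseteq h(\supp x)$, with equality if $h$ is injective. If
$B$ weakly preserves pullbacks, then it preserves inverse images, so
equality holds for all $h$.

The functor $B$ is \emph{finitary} if each $x\in BX$ is of the form
$\sigma[v]$ with $\sigma\in Bm$ and $m$ finite. A finitary functor
preserves all intersections as soon as it preserves finite ones, and this is
the case if it weakly preserves pullbacks. For such a functor, call
$\sigma\in Bm$ \emph{reduced} if $\supp\sigma=m$. A \emph{shape} of
$x\in BX$ is a reduced $\sigma$ such that $x=\sigma[v]$ for an injective
$v$. Every element has a shape, unique up to a permutation of $m$. For a
fixed $\sigma\in Bm$, the elements $\sigma[v]$ have finitely many shapes
altogether, because these depend only on the kernel of $v$.

\section{Uniform causality}\label{sec:uniform}

Throughout, the index sets $I$ and $J$ are non-empty. A \emph{coupling} of
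a family $x\in(BX)^I$ is an element $c\in B(X^I)$ with $c[\pi_i]=x_i$ for
all $i$. The \emph{lifting} of an $I$-ary relation $R\subseteq X^I$ is
\[
  \Rel(B)(R)=\{(c[\pi_i])_{i\in I}\mid c\in BR\}\subseteq(BX)^I\,.
\]
On the final coalgebra this gives a monotone function on $\pow(Z^I)$,
\[
  \mathsf b_I(R)=\{z\in Z^I\mid(\zeta z_i)_{i\in I}\in\Rel(B)(R)\}\,,
\]
whose post-fixpoints, for $I=2$, are the usual bisimulations. Put
$E^I_0=Z^I$ and $E^I_{n+1}=\mathsf b_I(E^I_n)$. This is a decreasing
sequence. We write $E^I_n(B)$ when the functor matters, and call the
families in $E^I_n$ \emph{$n$-uniform}.

\begin{definition}\label{def:uc}
An operation $\alpha\colon FZ_A\to Z_B$ is \emph{uniformly causal} if, for
all $I$, all $n<\omega$ and all $u\in F(E^I_n(A))$, the family
$(\alpha(u[\pi_i]))_{i\in I}$ belongs to $E^I_n(B)$.
\end{definition}

For a function $f\colon Z_A^X\to Z_B$ this says that $(f(w_i))_i$ is
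$n$-uniform whenever $(w_i)_i$ is \emph{pointwise} $n$-uniform, that is,
whenever $(w_i(x))_i$ is $n$-uniform for each $x\in X$.

The condition is necessary for definability, whatever the functors.

\begin{proposition}\label{prop:necessary}
Every operation definable by a GSOS law is uniformly causal.
\end{proposition}

\begin{proof}
By naturality of $\kappa$, it suffices to treat the map $\beta$ induced by
a GSOS law $\lambda$. We use induction on $n$, the case $n=0$ being
trivial. Let $P=E^I_{n+1}(A)$ and $Q=E^I_n(A)$, with inclusion
$\iota\colon P\to Q$. Choose $g\colon P\to AQ$ with
$A\pi_i\circ g=\zeta_A\circ\pi_i$ for all $i$. The induction hypothesis
gives $\bar\beta\colon GQ\to E^I_n(B)$ with
$\pi_i\circ\bar\beta=\beta\circ G\pi_i$. For $u\in GP$ let
$c=(B\bar\beta\circ\lambda_Q\circ G\langle g,\iota\rangle)(u)\in B(E^I_n(B))$.
By naturality of $\lambda$,
\[
  c[\pi_i]=(B\beta\circ\lambda_{Z_A}\circ G\langle\zeta_A,\id\rangle)(u[\pi_i])
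  =\zeta_B(\beta(u[\pi_i]))\,.
\]
Hence $(\beta(u[\pi_i]))_i$ is $(n+1)$-uniform.
\end{proof}

\subsection{Uniformity and boundedness}

For functors that weakly preserve pullbacks, the relations $E^I_n$ for all
$I$ can be described by a single family of sets.

A \emph{prebornology} on $X$ is a family $\cS$ of subsets of $X$ that
contains the sets with at most one element, and is closed under subsets and
under unions of two members that intersect. Then $x\sim y$ iff
$\{x,y\}\in\cS$ defines an equivalence relation. Call a set
\emph{$\cS$-bounded} if it is a finite union of members of $\cS$. Two
non-empty members in the same $\sim$-class can be joined by a two-element
member. So, for non-empty $S$,
\begin{equation}\label{eq:member}
  S\in\cS\quad\text{iff}\quad
  S\text{ is $\cS$-bounded and contained in one $\sim$-class.}
\end{equation}
We write $\cS^{(I)}\subseteq X^I$ for the set of families whose image is in
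$\cS$.

\begin{lemma}\label{lm:lift}
Let $B$ weakly preserve pullbacks, let $\cS$ be a prebornology on $X$, and
let $q\colon X\to X/{\sim}$ be the quotient map.
\begin{enumerate}
\item There is a prebornology $B\cS$ on $BX$ with
  $(B\cS)^{(I)}=\Rel(B)(\cS^{(I)})$ for all $I$. Its equivalence relation
  is the kernel of $Bq$.
\item If $B$ is finitary, then $S\subseteq BX$ is $B\cS$-bounded iff its
  elements have finitely many shapes and $\bigcup_{x\in S}\supp x$ is
  $\cS$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relations $\cS^{(I)}$ are stable under reindexing along maps
$J\to I$, hence so are their liftings. Two families with the same image are
reindexings of each other, so membership in $\Rel(B)(\cS^{(I)})$ depends
only on the image. Let $B\cS$ consist of the images of such families, and
the empty set. It is closed under subsets, and contains the singletons
since $\cS^{(1)}=X$.

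Let $S,S'\in B\cS$ share an element $x$, and let $c\in B(\cS^{(S)})$ and
$c'\in B(\cS^{(S')})$ be couplings of the two inclusions into $BX$. Then
$c[\pi_x]=c'[\pi_x]$, so $c$ and $c'$ are the projections of an element of
$B(\cS^{(S)}\times_X\cS^{(S')})$. This pullback is contained in
$\cS^{(S+S')}$, whence $S\cup S'\in B\cS$. Finally, $\cS^{(2)}$ is the
kernel pair of $q$, so its lifting is the kernel pair of $Bq$.

(2) For the forward direction we may assume that $S$ is a non-empty member
of $B\cS$. Its inclusion has a coupling $\rho[v]$ with $\rho\in Br$ and
$v\colon r\to\cS^{(S)}$. Every $x\in S$ equals $\rho[\pi_x\circ v]$. So
there are finitely many shapes, and the supports are covered by the images
of the $r$ families $v(l)$.

Conversely, under the stated conditions $S$ is covered by finitely many
sets $\{\sigma[v]\mid v\in I\}$, where $\sigma\in Bm$ and
$I=S_0\times\dots\times S_{m-1}$ with non-empty $S_l\in\cS$. Each of these
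sets is in $B\cS$, as witnessed by the coupling
$\sigma[\,l\mapsto(v(l))_{v\in I}\,]\in B(\cS^{(I)})$.
\end{proof}

Let $B$ weakly preserve pullbacks and have a final coalgebra. Put
$\cE_0=\pow(Z)$, and let $\cE_{n+1}$ be $B\cE_n$ transported along
$\zeta^{-1}$. By Lemma~\ref{lm:lift} and induction,
\begin{equation}\label{eq:En}
  \cE_n\text{ is a prebornology with equivalence relation }{\equiv_n},
  \quad\text{and}\quad\cE_n^{(I)}=E^I_n\,.
\end{equation}

\begin{definition}\label{def:bounded}
Let $A$ and $B$ be finitary and preserve intersections. The
\emph{successors} of $z\in Z$ are the elements of $\supp\zeta(z)$. A set
$S\subseteq Z$ is \emph{$n$-bounded} if the elements $\zeta(z)$, for $z$
reachable from $S$ in fewer than $n$ successor steps, have finitely many
shapes. For finite $k$, a function $f\colon Z_A^k\to Z_B$ is
\emph{bounded} if $f(S^k)$ is $n$-bounded for every $n$ and every
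$n$-bounded $S$.
\end{definition}

If $B$ also weakly preserves pullbacks, then by Lemma~\ref{lm:lift}(2) and
induction the $n$-bounded sets are exactly the $\cE_n$-bounded ones.

\begin{proposition}\label{prop:bounded}
Let $A$ and $B$ be finitary and weakly preserve pullbacks. A function
$f\colon Z_A^k\to Z_B$, with $k$ finite, is uniformly causal iff it is
causal and bounded.
\end{proposition}

\begin{proof}
By~\eqref{eq:En}, $f$ is uniformly causal iff
$f(S_1\times\dots\times S_k)\in\cE_n$ whenever all $S_j\in\cE_n$. Taking
sets with at most two elements gives causality. If $S$ is $n$-bounded, then
$S^k$ is a finite union of such products, which gives boundedness.
Conversely, if $f$ is causal and bounded, then $f(S_1\times\dots\times S_k)$
is $n$-bounded and lies in one $\equiv_n$-class, so~\eqref{eq:member}
applies.
\end{proof}

\begin{example}\label{ex:bounded}
For transition systems over a finite set $L$ of labels, $BX=(\powf X)^L$, a
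set is $n$-bounded iff the states reachable from it in fewer than $n$ steps
have bounded out-degree. For Markov chains, $BX=L\times\D X$, it is
$n$-bounded iff those states use finitely many transition probabilities.

For $B=\powf$, the function $f$ of~\eqref{eq:early} is causal. Indeed its
values are non-empty, and if $x\equiv_{n+2}x'$ then every $z\in y\in x$ is
matched by some $z'\in y'\in x'$ with $\{z\}\equiv_{n+1}\{z'\}$. It is not
bounded: the singletons form a $1$-bounded set, while $f(\{y\})$ has
$|y|+1$ successors.
\end{example}

\section{Constructing coherent couplings}\label{sec:couplings}

To prove the converse of Proposition~\ref{prop:necessary} we have to choose
couplings. A \emph{filtration} of a set $X$ is a sequence
$\cS_0\supseteq\cS_1\supseteq\cdots$ of prebornologies on $X$ whose
equivalence relations $\sim_n$ intersect to equality.

\begin{definition}\label{def:admissible}
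A functor $B$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] it weakly preserves pullbacks and preserves intersections;
\item[(A2)] if $(q_n\colon X\to X_n)_{n<\omega}$ are jointly injective
  surjections with decreasing kernels, then the maps $Bq_n$ are jointly
  injective;
\item[(A3)] for every filtration $(\cS_n)$ of a set $X$ there are maps
  $c_I\colon\Rel(B)(X^I)\to B(X^I)$, one for each $I$, such that
  \begin{enumerate}
  \item[(a)] $c_I(x)$ is a coupling of $x$;
  \item[(b)] $c_I(x)[X^h]=c_J(x\circ h)$ for all $h\colon J\to I$, where
    $X^h\colon X^I\to X^J$ is reindexing;
  \item[(c)] $c_I(x)\in B(\cS_n^{(I)})$ whenever
    $x\in\Rel(B)(\cS_n^{(I)})$.
  \end{enumerate}
\end{enumerate}
\end{definition}

When checking (A3) we may assume $\cS_0=\pow(X)$, by adding a first term to
the filtration. The substance of the definition is that one choice of
couplings satisfies (b) and, for all $n$ simultaneously, (c).

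\subsection{Histories and sample spaces}

In this subsection $B$ is finitary and weakly preserves pullbacks. When an
element of $BX$ is observed with increasing precision, its support appears
to split, finitely many times. We record the successive splittings. A
\emph{history} is a finite sequence
\[
  h\colon\quad(m_0,\sigma_0)\xleftarrow{\;p_1\;}(m_1,\sigma_1)
  \xleftarrow{\;p_2\;}\cdots\xleftarrow{\;p_k\;}(m_k,\sigma_k)
\]
with $\sigma_j\in Bm_j$, $p_j\colon m_j\to m_{j-1}$ and
$\sigma_j[p_j]=\sigma_{j-1}$. Its \emph{root} is $(m_0,\sigma_0)$. We write
$(m_h,\sigma_h)$ for its last term. If $k>0$ we write $p_h$ for $p_k$, and
$h^-$ for $h$ without its last term. A \emph{tree} is a non-empty set of
histories with a common root that is closed under $h\mapsto h^-$. For a
finite tree $D$ let
\[
  L_D=\Bigl\{t\in\prod_{h\in D}m_h\Bigm|p_h(t_h)=t_{h^-}
  \text{ whenever $h^-$ is defined}\Bigr\}\,.
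\]

\begin{definition}
A \emph{sample space} for $B$ is a family of elements $u_D\in BL_D$,
indexed by the finite trees, such that $u_D[\pi_h]=\sigma_h$ for $h\in D$,
and such that for $D\subseteq D'$ the restriction map $L_{D'}\to L_D$ sends
$u_{D'}$ to $u_D$.
\end{definition}

\begin{lemma}\label{lm:sample}
The functor $B$ has a sample space in each of the following cases.
\begin{enumerate}
\item For finite $m$, all fibres of $B!\colon Bm\to B1$ have size at most
  $\aleph_1$.
\item $B=\D$ or $B=\mathcal M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We treat each root separately. All terms of a history have the same
image in $B1$, so there are at most $\aleph_1$ histories with a given root.
List them in order type at most $\omega_1$, inserting before each history
its finitely many missing prefixes. This exhibits them as the union of a
continuous chain $(H_\gamma)_{\gamma<\omega_1}$ of \emph{countable} trees,
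where $H_0$ consists of the root and $H_{\gamma+1}$ adds at most one history
to $H_\gamma$. We define $u_D$ for the finite trees $D\subseteq H_\gamma$ by
recursion on $\gamma$. For $H_0$ we take $\sigma_0$, and at limit stages
there are no new finite trees.

Let $H_{\gamma+1}=H_\gamma\cup\{h\}$ with $h$ new. Write $H_\gamma$ as the
union of finite trees $D_0\subseteq D_1\subseteq\cdots$ containing $h^-$,
and put $D_k^+=D_k\cup\{h\}$. Then
\[
  L_{D_0^+}\cong L_{D_0}\times_{m_{h^-}}m_h
  \qquad\text{and}\qquad
  L_{D_{k+1}^+}\cong L_{D_{k+1}}\times_{L_{D_k}}L_{D_k^+}\,.
\]
By weak preservation of pullbacks, choose $u_{D_0^+}$ projecting to
$u_{D_0}$ and $\sigma_h$, and then successively $u_{D_{k+1}^+}$ projecting
to $u_{D_{k+1}}$ and $u_{D_k^+}$. For a finite tree
$D\subseteq H_{\gamma+1}$, let $u_D$ be the restriction of $u_{D_k^+}$ for
any $k$ with $D\subseteq D_k^+$. This does not depend on $k$, agrees with
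the previous value when $h\notin D$, and has the two required properties.

(2) Take the law of the Markov chain along the tree:
\[
  u_D(t)=\sigma_{h_0}(t_{h_0})\prod_{h\in D\setminus\{h_0\}}
  \frac{\sigma_h(t_h)}{\sigma_{h^-}(t_{h^-})}\,,
\]
where $h_0$ is the root and $0/0=0$. Summing the factor of a leaf $h$ over
$t_h\in p_h^{-1}(t_{h^-})$ gives $1$, unless $\sigma_{h^-}(t_{h^-})=0$, in
which case the rest of the product vanishes. So the $u_D$ are compatible
with restriction. If $D$ is the set of prefixes of $h$, then $L_D\cong m_h$
and the product telescopes to $\sigma_h(t_h)$.
\end{proof}

\begin{theorem}\label{thm:couplings}
A finitary functor that weakly preserves pullbacks and has a sample space
is admissible.
\end{theorem}

\begin{proof}
Condition (A1) was noted in Section~\ref{sec:prelim}. For (A2), any two
elements of $BX$ lie in $BY$ for a finite $Y\subseteq X$, some $q_n$ is
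injective on $Y$, and $B$ preserves injections.

For (A3), let $(\cS_n)$ be a filtration of $X$ with $\cS_0=\pow(X)$, and let
$q_n\colon X\to X_n$ be the quotient by $\sim_n$. Order each $X_n$ linearly
so that the projections $X_{n+1}\to X_n$ are monotone. This is done by
induction, ordering each fibre and concatenating the fibres.

\emph{The history of an element.} Let $x\in BX$. Let
$e^x_n\colon m_n\to X_n$ be the increasing enumeration of
$\supp(x[q_n])=q_n(\supp x)$, and let $\sigma_n\in Bm_n$ be the unique
element with $\sigma_n[e^x_n]=x[q_n]$. The projection $X_{n+1}\to X_n$
induces a monotone surjection $p_{n+1}\colon m_{n+1}\to m_n$, and
$\sigma_{n+1}[p_{n+1}]=\sigma_n$. If $m_{n+1}=m_n$, then $p_{n+1}$ is the
identity. Let $h_n(x)$ be the history obtained from
$(m_0,\sigma_0)\leftarrow\dots\leftarrow(m_n,\sigma_n)$ by deleting the
identity steps. Both $h_n(x)$ and $e^x_n$ depend only on $x[q_n]$.

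For large $n$, the map $q_n$ is injective on $\supp x$. From then on
$h_n(x)$ has a constant value $h(x)$, and $e^x_n=q_n\circ e^x$ for a fixed
bijection $e^x\colon m_{h(x)}\to\supp x$. We have $\sigma_{h(x)}[e^x]=x$.
Every $h_n(x)$ is a prefix of $h(x)$. By the definition of the maps $p_j$,
for every $n$, every finite tree $D$ containing $h(x)$ and every
$t\in L_D$,
\begin{equation}\label{eq:track}
  q_n\bigl(e^x(t_{h(x)})\bigr)=e^x_n(t_{h_n(x)})\,.
\end{equation}

\emph{The coupling.} Let $x\in\Rel(B)(X^I)$. By Lemma~\ref{lm:lift}, the
elements $x_i[q_0]$ coincide and the $x_i$ have finitely many shapes. So the
histories $h(x_i)$ have a common root and finitely many last terms. A
history is determined by its last term and its maps $p_j$, and here the
sizes $m_j$ increase strictly. Hence \emph{only finitely many histories
$h(x_i)$ occur}. Take a finite tree $D$ containing them, and define
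\[
  g\colon L_D\to X^I,\quad g(t)_i=e^{x_i}(t_{h(x_i)}),
  \qquad\qquad c_I(x)=u_D[g]\,.
\]
Since the $u_D$ are compatible with restriction, $c_I(x)$ does not depend
on $D$. We have $c_I(x)[\pi_i]=\sigma_{h(x_i)}[e^{x_i}]=x_i$, which is (a).
Property (b) holds because the same $D$ serves for any reindexing of $x$,
and $g(t)_i$ depends only on $t$ and $x_i$.

For (c), let $x\in\Rel(B)(\cS_n^{(I)})$. By Lemma~\ref{lm:lift}, the
elements $x_i[q_n]$ coincide and $\bigcup_i\supp x_i$ is $\cS_n$-bounded.
Fix $t\in L_D$. The elements $g(t)_i$ lie in this bounded set, and
by~\eqref{eq:track} they are all $\sim_n$-equivalent. By~\eqref{eq:member},
$g(t)\in\cS_n^{(I)}$. Thus $g$ factors through $\cS_n^{(I)}$, and
$c_I(x)\in B(\cS_n^{(I)})$.
\end{proof}

\subsection{Closure properties}

\begin{proposition}\label{prop:closure}
Admissible functors are closed under set-indexed products, set-indexed
coproducts and composition.
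\end{proposition}

\begin{proof}
For products, all conditions are checked componentwise. For coproducts they
are checked in each summand; note that a non-empty family with a coupling
lies in a single summand.

Let $B$ and $B'$ be admissible. Then $BB'$ satisfies (A1), and it satisfies
(A2) because the maps $B'q_n$ are again jointly injective surjections with
decreasing kernels. Let $(\cS_n)$ be a filtration of $X$ with
$\cS_0=\pow(X)$, and let $c'$ be given by (A3) for $B'$. By
Lemma~\ref{lm:lift} and (A2), $(B'\cS_n)$ is a filtration of $B'X$; let $c$
be given by (A3) for $B$ and this filtration. If
$x\in\Rel(BB')(\cS_n^{(I)})$, then $x\in\Rel(B)((B'\cS_n)^{(I)})$, and so
\[
  c_I(x)\in B\bigl(\Rel(B')(\cS_n^{(I)})\bigr)\,.
\]
The case $n=0$ shows that $c''_I(x)=Bc'_I(c_I(x))$ is defined on
$\Rel(BB')(X^I)$. Properties (a) and (b) of $c''$ follow from those of $c$
and $c'$. Property (c) follows from the display and (c) for $c'$.
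\end{proof}

\begin{example}\label{ex:admissible}
Constant functors, $\Id$, $\powf$, $\D$, $\mathcal M$ and all analytic
functors are admissible, by Lemma~\ref{lm:sample} and
Theorem~\ref{thm:couplings}. Hence so are all polynomial functors and, for
any set $L$, the functors $(\powf-)^L$ of image-finite transition systems,
$L\times\D$ of labelled Markov chains, and $(\powf\D-)^L$ of simple Segala
systems. All of them are accessible, so they have final coalgebras.
\end{example}

\section{Uniformly causal operations and distributive laws}\label{sec:main}

In this section $A$ is an arbitrary functor with a final coalgebra, and $B$
is an admissible functor with a final coalgebra.

\begin{lemma}\label{lm:separated}
The prebornologies $\cE_n$ form a filtration of $Z_B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:En}, we only need to show that the quotient map
$q\colon Z\to Q$ of $\bigcap_n{\equiv_n}$ is injective. Write
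$\xi_n=q_n\circ q$; then (A2) applies to the maps $q_n$. If $qz=qz'$, then
$Bq(\zeta z)$ and $Bq(\zeta z')$ have the same image $\xi_{n+1}(z)$ under
each $Bq_n$, so they are equal. Hence $Q$ carries a coalgebra for which $q$
is a homomorphism. A homomorphism out of a final coalgebra has a left
inverse.
\end{proof}

Let $UX$ be the set of uniformly causal functions $Z_A^X\to Z_B$. This is a
functor, with $f[h](w)=f(w\circ h)$. Define $\epsilon\colon UZ_A\to Z_B$ by
$\epsilon(f)=f(\id)$.

\begin{proposition}\label{prop:law}
There is a distributive law $\lambda\colon UA\Rightarrow BU$ that induces
$\epsilon$.
\end{proposition}

\begin{proof}
Let $c$ be given by (A3) for the filtration $(\cE_n)$ of $Z_B$. Fix a set
$Y$ and write $W=Z_A^Y$, which is non-empty. For $f\in UAY$ define
\[
  \varphi_f\colon W\to BZ_B,\qquad\varphi_f(w)=\zeta_B(f(\hat w))\,.
\]
Suppose that $(w_i)_{i\in I}$ is a pointwise $n$-uniform family in $W$. It
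amounts to a map $w\colon Y\to E^I_n(A)$. For $a\in AY$, the element $a[w]$
has projections $a[w_i]=\zeta_A(\hat w_i(a))$. So $(\hat w_i)_i$ is
pointwise $(n+1)$-uniform. As $f$ is uniformly causal, $(f(\hat w_i))_i$ is
$(n+1)$-uniform, that is,
\begin{equation}\label{eq:phi}
  (\varphi_f(w_i))_{i\in I}\in\Rel(B)(E^I_n(B))\,.
\end{equation}
Taking $n=0$ and the family of all elements of $W$, we see that
$\varphi_f\in\Rel(B)(Z_B^W)$. We can thus define
\[
  \lambda_Y(f)=c_W(\varphi_f)\in B(Z_B^W)\,.
\]

\emph{The value lies in $BUY$.} Let $g\in\supp\lambda_Y(f)$, and let
$h\colon I\to W$ be a pointwise $n$-uniform family. By (b),
\eqref{eq:phi} and (c),
\[
  \lambda_Y(f)[Z_B^h]=c_I(\varphi_f\circ h)\in B(E^I_n(B))\,.
\]
The support of the left-hand side contains $g\circ h$, by (A1). So
$g\circ h$ is $n$-uniform. This shows that $g\in UY$, and hence
$\lambda_Y(f)\in BUY$.

\emph{Naturality.} Let $k\colon Y\to Y'$, put $W'=Z_A^{Y'}$, and let
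$h\colon W'\to W$ be precomposition with $k$. Since
$\hat w\circ Ak=\widehat{w\circ k}$, we have
$\varphi_{f[Ak]}=\varphi_f\circ h$. By (b),
$\lambda_{Y'}(f[Ak])=\lambda_Y(f)[Z_B^h]$, and $Z_B^h$ restricts to $Uk$.

\emph{The induced map.} Let $f\in UZ_A$. The map $\epsilon$ is the
projection at $\id\in Z_A^{Z_A}$, and $\widehat{\id}=\zeta_A^{-1}$. So by
(a),
\[
  B\epsilon(\lambda_{Z_A}(f[\zeta_A]))=\varphi_{f[\zeta_A]}(\id)
  =\zeta_B(f(\zeta_A^{-1}\circ\zeta_A))=\zeta_B(\epsilon(f))\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ have final coalgebras, with $B$ admissible. For every
functor $F$ and operation $\alpha\colon FZ_A\to Z_B$, the following are
equivalent:
\begin{enumerate}
\item $\alpha$ is definable by a distributive law;
\item $\alpha$ is definable by a GSOS law;
\item $\alpha$ is uniformly causal.
\end{enumerate}
If $A$ and $B$ are finitary, $A$ weakly preserves pullbacks, and $F=(-)^k$
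with $k$ finite, then these conditions hold iff $\alpha$ is causal and
bounded.
\end{theorem}

\begin{proof}
A distributive law gives a GSOS law by composition with a projection, so (1)
implies (2). Proposition~\ref{prop:necessary} shows that (2) implies (3).
Assume (3), and put $\kappa_X(s)(w)=\alpha(s[w])$ for $s\in FX$ and
$w\in Z_A^X$. A pointwise $n$-uniform family $(w_i)_i$ gives
$w\colon X\to E^I_n(A)$, and Definition~\ref{def:uc} applied to $s[w]$ shows
that $(\kappa_X(s)(w_i))_i$ is $n$-uniform. Thus $\kappa$ is a natural
transformation $F\Rightarrow U$, and $\epsilon\circ\kappa_{Z_A}=\alpha$. Now
(1) follows from Proposition~\ref{prop:law}. The last claim is
Proposition~\ref{prop:bounded}.
\end{proof}

\begin{remark}
If $A$ and $F$ are finitary, the syntax functor can be taken finitary too.
Indeed, by naturality, $\lambda$ and $\kappa$ restrict to the subfunctor of
$U$ consisting of the elements $f[h]$ with $f\in Um$ and $m$ finite.
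\end{remark}

\begin{example}
Together with Example~\ref{ex:bounded}, the theorem describes the definable
operations on finitely branching processes over a finite alphabet. They are
the causal operations for which, for each $n$, a bound on the out-degrees in
the first $n$ steps of the arguments yields a bound on the out-degrees in
the first $n$ steps of the result.
\end{example}

\begin{example}
Let $\powf^+$ be the non-empty finite powerset functor, and take
$A=2\times\powf^+$ and $B=2\times\D$. There is no natural transformation
$\powf^+\Rightarrow\D$: by symmetry it would give uniform distributions, and
these are not preserved by a surjection $3\to2$. Nevertheless, a
distributive law can replace every nondeterministic choice by a
probabilistic choice among the same alternatives.

For finite non-empty $P\subseteq Z_A$, define a distribution $\mu_P$ with
support $P$ as follows. Give mass $1$ to $P$, and share the mass of each
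$\equiv_n$-class of $P$ equally among the $\equiv_{n+1}$-classes of $P$ that
it contains. Let $f\colon Z_A\to Z_B$ be the unique map with
$\zeta_Bf(z)=(l,\mu_P[f])$ when $\zeta_Az=(l,P)$. Since $\mu_P[\xi_n]$
depends only on $\xi_n(P)$, induction shows that $f$ is causal. If
$|P|\le N$, all masses are multiples of $(N!)^{-N}$, and the successors of
$f(z)$ are the images of those of $z$. So $f$ is bounded, and therefore
definable.
\end{example}

\subsection{Coinduction up-to and companions}

Now let $A=B$. Recall from~\cite{PR19} that \emph{coinduction up to}
$\alpha\colon FZ\to Z$ is \emph{valid} if for each $g\colon X\to BFX$ there
is a unique $g^\dagger\colon X\to Z$ with
$\zeta\circ g^\dagger=B\alpha\circ BFg^\dagger\circ g$. The
operation~\eqref{eq:early} shows that causality does not ensure this for
$\powf$.

\begin{corollary}
Coinduction up to any uniformly causal algebra is valid.
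\end{corollary}

\begin{proof}
Write $\alpha=\epsilon\circ\kappa_Z$. By naturality of $\kappa$, the
solutions of $g$ for $\alpha$ are those of $B\kappa_X\circ g$ for
$\epsilon$. On $\Set$, coinduction up to the algebra induced by a
distributive law is valid by a theorem of Bartels~\cite{Bartels04};
see~\cite[Theorem~3.3]{PR19}.
\end{proof}

\begin{corollary}
If $B$ has a companion $(T,\tau)$, then $\sem{-}$ is a natural surjection
$T\Rightarrow U$ with a natural section.
\end{corollary}

\begin{proof}
The semantics takes values in $U$ by Proposition~\ref{prop:necessary}. For
the law of Proposition~\ref{prop:law} we have $\sem f=f$, so the morphism
$U\Rightarrow T$ given by finality is a section.
\end{proof}

The \emph{companion} of a monotone function $\mathsf b$ on a complete
lattice is the greatest monotone $\mathsf t$ with
$\mathsf t\circ\mathsf b\le\mathsf b\circ\mathsf t$~\cite{Pous16}. A
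monotone function $\mathsf g$ lies below $\mathsf t$ iff $\mathsf g(R)\le R$
for every term $R$ of the final sequence of $\mathsf b$; see~\cite{PW16}
and~\cite[Proposition~7.2]{PR19}. Let $\mathsf t_I$ be the companion of
$\mathsf b_I$. The $I$-ary \emph{contextual closure} of an algebra
$\alpha\colon FZ\to Z$ is
\[
  \ctx^I_\alpha(R)=\{(\alpha(u[\pi_i]))_{i\in I}\mid u\in FR\}\,.
\]

\begin{theorem}\label{thm:lattice}
An algebra $\alpha$ is definable iff $\ctx^I_\alpha\le\mathsf t_I$ for all
$I$. If $B$ is finitary, this holds iff
$\ctx^\omega_\alpha\le\mathsf t_\omega$.
\end{theorem}

\begin{proof}
By~\eqref{eq:En} and Lemma~\ref{lm:separated}, $\bigcap_nE^I_n$ is the set
of constant families. This set is a fixpoint of $\mathsf b_I$, so it is the
only term of the final sequence besides the $E^I_n$, and $\ctx^I_\alpha$
maps it into itself. Thus $\ctx^I_\alpha\le\mathsf t_I$ is the condition of
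Definition~\ref{def:uc} for the index set $I$, and Theorem~\ref{thm:main}
applies.

Let $B$ be finitary. A family that is not $n$-uniform either has two members
that are not $\equiv_n$-equivalent, or is not $n$-bounded. In both cases a
countable subfamily is not $n$-uniform. So any failure of
Definition~\ref{def:uc} can be reindexed along a map $\omega\to I$ to a
failure for $\omega$.
\end{proof}

\section{Comparing the companion with the codensity monad}\label{sec:converse}

\emph{Throughout this section $A=B$ is finitary, preserves finite
intersections, and has an infinite final coalgebra $Z$.} We do not assume
that it weakly preserves pullbacks. Preservation of finite intersections can
always be arranged by changing $B$ on the empty set and the empty
maps~\cite{Trnkova71}.

By a theorem of Worrell~\cite{Worrell05}, the final sequence of $B$
converges to $Z$ at $\omega+\omega$, and the connecting maps
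$B_\gamma\to B_\omega$ are injective for $\gamma\ge\omega$. We regard them
as inclusions $Z\subseteq B_\gamma\subseteq B_\omega$, and extend $\equiv_n$
to $B_\omega$. The $\equiv_n$-classes are the balls of an ultrametric. For
$\sigma\in Bm$ and $v\in Z^m$ we write $\sigma(v)=\zeta^{-1}(\sigma[v])$.
Note that $v\equiv_nv'$ implies $\sigma(v)\equiv_{n+1}\sigma(v')$.

The codensity monad $\Cod$ of $\bar B$ sends $X$ to the set of natural
transformations $\bar B^X\Rightarrow\bar B$~\cite[Section~5]{PR19}.
Following~\cite{PRT22}, we call these \emph{causal transformations}. Each is
determined by its component $Z^X\to Z$: this determines the finite
components since the $\xi_n$ are surjective, hence the component at
$\omega$, of which the remaining ones are restrictions. So we regard
$\Cod X$ as a set of causal functions. Every definable function belongs to
it~\cite[Lemma~6.2]{PR19}. We say that \emph{the codensity monad is the
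companion} if $B$ has a companion $(T,\tau)$ and
$\sem{-}\colon T\Rightarrow\Cod$ is invertible. This is what Pous and Rot
prove for polynomial functors~\cite[Theorem~6.3, Lemmas~6.5 and~9.1]{PR19}.

\subsection{Causal functions}

We probe $B$ with convergent sequences. The first lemma provides enough of
them.

\begin{lemma}\label{lm:K}
If $B$ is not polynomial, there are a reduced $\theta\in Bm$ with $m\ge2$,
and a set $K\subseteq Z$ that is $n$-bounded for all $n$ and has infinitely
many non-isolated points.
\end{lemma}

\begin{proof}
If all supports had at most one element, we would have
$BX\cong B\emptyset+(B1\setminus B\emptyset)\times X$. So $\theta$ exists.
Choose $Q\subseteq Z$ with $m+2$ elements, and consider the compact space of
finite and infinite $m$-ary trees with leaves labelled in $Q$. By finality,
such trees can be evaluated in $Z$, reading each inner node as $\theta(-)$.
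Evaluation is continuous, so its image $K$ is compact. Moreover
$K=Q\cup\theta(K^m)$. A state reachable from $K$ in fewer than $n$ steps
therefore lies in $\theta(K^m)$, or is one of the finitely many states
reachable from $Q$ in fewer than $n$ steps. Hence $K$ is $n$-bounded.

For injective $v$, the support of $\theta[v]$ is the image of $v$. If $K$
had finite size $N$, we would get $\binom Nm\le N$ with $2\le m\le N-2$,
which is false. So $K$ is infinite, and has a non-isolated point $\ell$. Let
$w\in K^m$ be injective with $w(0)=\ell$. Replacing $w(0)$ by nearby points
of $K$ gives elements of $K$ that converge to $\theta(w)$ and differ from
it. So $\theta(w)$ is not isolated, and varying $w(1)$ gives infinitely many
such points.
\end{proof}

Write $K'$ for the set of non-isolated points of $K$. For any tuple $v$ in
$K'$ and any $n$, there is an \emph{injective} tuple $u\equiv_nv$ in $K$.

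\begin{lemma}\label{lm:test}
If $B$ is not polynomial, there are numbers $n_0<n_1<\cdots$ with the
following property. For all $o,o_0,o_1,\ldots\in Z$ with
$o_j\equiv_{n_j}o$, there is a causal transformation $f\colon Z\to Z$ with
values in $\{o,o_0,o_1,\dots\}$ such that, if $f$ is definable, then
\[
  o_j=\rho(v_j)\quad\text{for all }j
\]
for some reduced $\rho\in Br$ and some convergent sequence $v_j\to v$ in
$Z^r$.
\end{lemma}

\begin{proof}
As in the previous proof, take $w_j\to w$ in $Z^m$ such that all
$y_j=\theta(w_j)$ differ from $y=\theta(w)$. For $z\in B_\omega$ let
$d(z)=\sup\{n\mid z\equiv_ny\}$. After passing to a subsequence, the numbers
$n_j=d(y_j)$ increase strictly.

Given $o$ and the $o_j$, define $f\colon B_\omega\to Z$ by $f(z)=o_j$ if
$d(z)=n_j$, and $f(z)=o$ if there is no such $j$. Let $z\equiv_nz'$. If
$d(z)<n$, then $d(z)=d(z')$ and $f(z)=f(z')$. Otherwise
$f(z)\equiv_no\equiv_nf(z')$. So $f$ descends to every $B_n$. Since its
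values lie in $Z$, it also restricts to every $B_\gamma$ with
$\gamma\ge\omega$. It is thus a causal transformation.

Suppose $f=\sem s$ with $s\in G1$. View $\theta$ as a map $1\to Bm$, and
write $\lambda_m(s[\theta])=\rho[\,l\mapsto t_l\,]$ with $\rho\in Br$
reduced and $t_l\in Gm$. By~\eqref{eq:unfold}, $o_j=f(y_j)=\rho(v_j)$, where
$v_j(l)=\sem{t_l}(w_j)$. The functions $\sem{t_l}$ are causal, so $(v_j)$
converges in $Z^r$.
\end{proof}

\begin{theorem}\label{thm:wpb}
If every bounded causal transformation $Z\to Z$ is definable, then $B$
weakly preserves pullbacks. Consequently, if $|Bm|\le\aleph_1$ for finite
$m$, then all bounded causal functions are definable iff $B$ weakly
preserves pullbacks.
\end{theorem}

\begin{proof}
The second claim follows from the first, by Lemma~\ref{lm:sample} and
Theorems~\ref{thm:couplings} and~\ref{thm:main}. For the first, we may
assume that $B$ is not polynomial. We apply Lemma~\ref{lm:test} twice. Each
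time, $o$ and the $o_j$ have the form $\sigma(u)$, with $\sigma$ from a
finite set and $u$ a tuple in $K$. They then form a set that is $n$-bounded
for all $n$, so $f$ is bounded, hence definable.

\emph{Step 1: $\supp(x[h])=h(\supp x)$ for all $x$ and $h$.} It suffices to
show that $\sigma[p]$ is reduced when $\sigma\in Bm$ is reduced and
$p\colon m\to k$ is surjective. Suppose that $p(l)\notin\supp(\sigma[p])$.
Take distinct $\ell_0,\ell_1,\ldots\in K'$. Let $t_a\colon k\to K'$ send
$p(l)$ to $\ell_a$ and everything else to $\ell_0$. Then
$o=\sigma(t_a\circ p)$ does not depend on $a$. Let $a(j)$ take every natural
value infinitely often, choose injective $u_j\equiv_{n_j}t_{a(j)}\circ p$ in
$K$, and put $o_j=\sigma(u_j)$. Lemma~\ref{lm:test} gives
$\sigma[u_j]=\rho[v_j]$. Comparing supports, $u_j(l)$ lies in the image of
$v_j$. Every $\ell_a$ is a cluster point of $(u_j(l))_j$, so it lies in the
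image of $v$. But this image is finite, a contradiction.

\emph{Step 2: weak pullbacks.} By restricting to supports, it suffices to
consider reduced $\sigma\in Bm$ and $\sigma'\in Bm'$, and maps
$p\colon m\to k$ and $p'\colon m'\to k$ with $k$ finite and
$\sigma[p]=\sigma'[p']$. Take an injection $t\colon k\to K'$, and put
$o=\sigma(t\circ p)=\sigma'(t\circ p')$. For even $j$ let
$o_j=\sigma(u_j)$, with $u_j\equiv_{n_j}t\circ p$ injective in $K$. For odd
$j$ let $o_j=\sigma'(u_j)$, with $u_j\equiv_{n_j}t\circ p'$ injective in
$K$. Lemma~\ref{lm:test} gives $o_j=\rho(v_j)$.

By Step~1, $v_j$ and $u_j$ have the same image, so $v_j=u_j\circ s_j$ for a
surjection $s_j$. As $Bu_j$ is injective, $\rho[s_j]$ is $\sigma$ for even
$j$ and $\sigma'$ for odd $j$. Some $s$ equals $s_j$ for infinitely many
even $j$, and some $s'$ equals $s_j$ for infinitely many odd $j$. In the
limit, $t\circ p\circ s=v=t\circ p'\circ s'$, whence $p\circ s=p'\circ s'$.
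So $\rho[\langle s,s'\rangle]\in B(m\times_km')$ projects to $\sigma$ and
$\sigma'$.
\end{proof}

\begin{theorem}\label{thm:analytic}
The following are equivalent:
\begin{enumerate}
\item every causal function $Z^X\to Z$ is definable, for every set $X$;
\item every causal transformation $Z\to Z$ is definable;
\item $B$ is analytic.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $x\in BX$ lies \emph{over} $x[!]\in B1$.

Assume (3). The fibres of $Bm\to B1$ are finite, so $B$ is admissible, and
there are finitely many shapes over each element of $B1$. The members of an
$\equiv_{n+1}$-class thus have finitely many shapes. Their successors lie in
finitely many $\equiv_n$-classes, because
$\xi_n(\supp\zeta z)=\supp\xi_{n+1}(z)$. By induction, every
$\equiv_n$-class is $n$-bounded, and so belongs to $\cE_n$. Hence causal
functions are uniformly causal, and (1) follows from
Theorem~\ref{thm:main}. Clearly (1) implies (2).

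Assume (2). Finitary polynomial functors are analytic, so we may assume that
$B$ is not polynomial. By Theorem~\ref{thm:wpb}, it weakly preserves
pullbacks. Fix $b\in B1$ and suppose that there are infinitely many distinct
reduced $\sigma_j\in Bm_j$ over $b$. Take $\ell\in K'$, and put $o=b(\ell)$
and $o_j=\sigma_j(u_j)$, where $u_j$ is injective with all values
$\equiv_{n_j}$-equivalent to $\ell$. As in Step~2 above,
Lemma~\ref{lm:test} gives $\sigma_j=\rho[s_j]$ for surjections
$s_j\colon r\to m_j$. There are only finitely many such surjections, a
contradiction.

So there is a reduced $\sigma\in Bm$ over $b$ with $m$ maximal. We claim that
whenever $x\in BX$ and $x[h]=\sigma[v]$, with $h\colon X\to Y$ and
$v\colon m\to Y$, there is $u\colon m\to X$ with $\sigma[u]=x$ and
$h\circ u=v$. Indeed, some $\rho[\langle s,s'\rangle]\in B(m\times_YX)$,
with $\rho\in Br$ reduced, projects to $\sigma$ and $x$. The map $s$ is
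surjective because $\sigma$ is reduced, and $r\le m$ because $\rho$ lies
over $b$. So $s$ is bijective, and we take $u=s'\circ s^{-1}$.

With $Y=1$, the claim shows that every element over $b$ has the form
$\sigma[u]$. With $x=\sigma$, it shows that $\sigma[h]=\sigma[v]$ iff
$v=h\circ u$ for some $u$ in $\Gamma=\{u\colon m\to m\mid\sigma[u]=\sigma\}$.
As $\sigma$ is reduced, $\Gamma$ is a group of permutations. Thus the part
of $B$ over $b$ is $(-)^m/\Gamma$, and $B$ is the coproduct of these parts.
\end{proof}

\subsection{Open terms}

Two terms $s,s'\in GX$ satisfy $\sem s=\sem{s'}$ when all their closed
instances, with values in $Z$, behave alike. Say that $B$ has \emph{fully
abstract open terms} if, for every distributive law over $B$, any two such
terms are identified by some morphism of distributive laws. If $B$ has a
companion, then all morphisms can be continued to it, so this says exactly
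that $\sem{-}\colon T\Rightarrow\Cod$ is injective.

\begin{theorem}\label{thm:open}
The functor $B$ has fully abstract open terms iff the map
$B(X\times Y)\to BX\times BY$ is injective for all $X$ and $Y$.
\end{theorem}

\begin{proof}
Suppose that these maps are injective. Given a law $(G,\lambda)$, let
$RY=\{\sem s\mid s\in GY\}$, a quotient functor of $G$. The map
$BRY\to(BZ)^{Z^Y}$ given by evaluation is injective. Indeed, two elements of
$BRY$ lie in $BP$ for a finite $P\subseteq RY$; finitely many evaluations
give an injection $P\to Z^k$ with $k\ge1$; and $B(Z^k)\to(BZ)^k$ is
injective. By~\eqref{eq:unfold}, the image of $\lambda_Y(s)$ in $BRY$
therefore depends only on $\sem s$. So $\lambda$ descends to a law
$RB\Rightarrow BR$, and $\sem{-}\colon G\Rightarrow R$ is a morphism of
laws.

Conversely, suppose that one of the maps is not injective. Then $B$ is not
polynomial. Restricting to finite $X$ and $Y$ and embedding them in $Z$, we
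find $d_0\ne d_1$ in $B(Z^2)$ with the same two projections. The connecting
map $B!\colon B_2\to B_1$ is not injective: otherwise it and all later ones
would be bijective, and $Z$ would be discrete, contrary to Lemma~\ref{lm:K}.
Let $k\colon B1\to B1$ be a constant map. Then $Bk$ is not injective either,
so there is $x\in BB1$ with $x[k]\ne x$.

Let $GY=Z+Z^2\times BY+2\times Y$, with injections
$\iota_0,\iota_1,\iota_2$. Define a law $GB\Rightarrow BG$ by
\begin{align*}
  \lambda_Y(\iota_0z)&=(\zeta z)[\iota_0]\,,\\
  \lambda_Y(\iota_1(z_0,z_1,y))&=
    \begin{cases}
      (\zeta z_0)[\iota_0]&\text{if }(BB!)(y)=x\,,\\
      (\zeta z_1)[\iota_0]&\text{otherwise,}
    \end{cases}\\
  \lambda_Y(\iota_2(e,y))&=d_e[\,(z_0,z_1)\mapsto\iota_1(z_0,z_1,y)\,]\,.
\end{align*}
The induced algebra $\beta$ sends $\iota_0z$ to $z$. It sends
$\iota_1(z_0,z_1,y)$ to $z_0$ if $y[\xi_1]=x$, and to $z_1$ otherwise. Hence
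$\zeta\beta(\iota_2(e,z))$ is $d_e[\pi_0]$ or $d_e[\pi_1]$, the case
depending only on $z$. So the two terms $s_e=\iota_2(e,0)\in G1$ have the
same semantics.

Suppose that a morphism $\kappa$ identifies them. By naturality it
identifies $\iota_2(0,x)$ and $\iota_2(1,x)$ in $GBY$, where $Y=B1$. So
$B\kappa$ identifies their images under $\lambda_Y$. Since $\kappa$
preserves semantics, we get $d_0[j]=d_1[j]$, where
$j(z_0,z_1)=\sem{\iota_1(z_0,z_1,x)}$. Let $w\colon B1\to Z$ be a section of
$\xi_1$. Then $j(z_0,z_1)$ takes the value $z_0$ at $w$, and $z_1$ at
$w\circ k$. So $j$ is injective and $d_0=d_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:codensity}
The codensity monad is the companion iff $B$ is polynomial.
\end{theorem}

\begin{proof}
One direction is the result of Pous and Rot. Suppose that
$\sem{-}\colon T\Rightarrow\Cod$ is invertible. By surjectivity and
Theorem~\ref{thm:analytic}, $B$ is analytic. Consider a summand
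$(-)^m/\Gamma$, let $\sigma\in Bm$ be the class of the identity, and let
$g\in\Gamma$. The elements $\sigma[\langle\id,\id\rangle]$ and
$\sigma[\langle\id,g\rangle]$ of $B(m\times m)$ have the same projections. By
injectivity and Theorem~\ref{thm:open} they are equal, and comparing
supports gives $g=\id$. So $B$ is polynomial.
\end{proof}

\begin{corollary}\label{cor:powf}
The codensity monad is not the companion of $\powf$. For any companion $T$
of $\powf$, the comparison $T\Rightarrow\Cod$ is neither surjective nor
injective. The same holds for $2\times\D$.
\end{corollary}

\begin{proof}
Both functors have infinitely many shapes over one element of $B1$, so they
are not analytic. For both, two distinct elements of $B(2\times2)$ have the
same projections: take the diagonal and the whole square, with uniform
distributions in the second case. Apply Theorems~\ref{thm:analytic}
and~\ref{thm:open}.
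\end{proof}

\section{Limits of the characterisation}\label{sec:negative}

Weak preservation of pullbacks is not sufficient for
Theorem~\ref{thm:main}. We give two counterexamples. The first allows
infinite branching. Let $\pow_c$ be the countable powerset functor.

\begin{proposition}
For $B=2\times\pow_c$, some uniformly causal function $Z\to Z$ is not
definable.
\end{proposition}

\begin{proof}
View $2^\omega$ as the set of deterministic, non-terminating behaviours in
$Z$. Streams with a common prefix of length $n$ form an $n$-uniform family.
For countable dense $P\subseteq2^\omega$ let $o_P=\zeta^{-1}(0,P)$. Every
family $(o_{P_i})_{i\in I}$ is $(n+1)$-uniform for all $n$. To see this,
enumerate, for each word $u$ of length $n$, the elements of $P_i$ that begin
with $u$ as $(p_{i,u,k})_{k<\omega}$. The countably many families
$(p_{i,u,k})_{i\in I}$ are $n$-uniform and provide a coupling. So
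\emph{every} function $f\colon Z\to Z$ with values of the form $o_P$ is
uniformly causal. Such functions have $2^{2^{\aleph_0}}$ different
restrictions to the streams $0w$.

If such an $f$ is definable, then~\eqref{eq:unfold} gives definable
functions $g_k\colon Z\to Z$ with
$\zeta f(0w)=(0,\{g_k(w)\mid k<\omega\})$. They are causal, by
Proposition~\ref{prop:necessary} and~\eqref{eq:En}, so they restrict to
continuous maps $2^\omega\to2^\omega$. There are only $2^{\aleph_0}$
sequences of such maps.
\end{proof}

The second counterexample shows that the bound $\aleph_1$ in
Lemma~\ref{lm:sample} is optimal, also for the main theorem. We use the
following result of Plo\v{s}\v{c}ica, T\r{u}ma and
Wehrung~\cite[Section~3]{PTW98}, the failure of the \emph{weak uniform
refinement property} in the semilattice of compact congruences of a suitable
lattice. There are a distributive join-semilattice $S$ of size at most
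$\aleph_2$, with least element $0$ and greatest element $e$, and elements
$a_i,b_i\in S$ with $a_i\vee b_i=e$ for $i\in\omega_2$, such that no family
$(c_{ij})$ in $S$ satisfies, for all $i,j,k\in\omega_2$,
\begin{equation}\label{eq:wurp}
  c_{ij}\le a_i,\qquad c_{ij}\le b_j,\qquad
  c_{ij}\vee a_j\vee b_i=e,\qquad c_{ik}\le c_{ij}\vee c_{jk}\,.
\end{equation}

\begin{theorem}\label{thm:aleph2}
There is a finitary functor $B$ that weakly preserves pullbacks, with
$|Bm|\le\aleph_2$ for finite $m$, and a uniformly causal function $Z\to Z$
that is not definable.
\end{theorem}

\begin{proof}
Let $HX$ be the set of finitely supported maps $X\to S$, with $Hh$ taking
joins over the fibres of $h$. The monoid $(S,\vee,0)$ has no non-zero
invertible elements, and distributivity amounts to the refinement property.
So $H$ weakly preserves pullbacks~\cite{GS01}. Let $VX$ be the set of maps
$2^{\omega_2}\to X$ that depend on finitely many coordinates. As a filtered
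colimit of finite powers, $V$ is finitary and preserves pullbacks. Take
$B=V+H$.

Choose $z_0\not\equiv_1z_1$ in $Z$. For $i\in\omega_2$ define $y_i,o_i\in Z$
by
\[
  \zeta y_i=(\chi\mapsto z_{\chi(i)})\in VZ,\qquad
  \zeta o_i=(z_0\mapsto a_i,\ z_1\mapsto b_i)\in HZ\,.
\]
The $y_i$ lie in distinct $\equiv_2$-classes, and the $o_i$ are all
$\equiv_1$-equivalent. Put $f(z)=o_i$ if $z\equiv_2y_i$, and $f(z)=o_0$ if
there is no such $i$. This function is causal. If $z\equiv_2y_i$, then
$\zeta z\in VZ$ depends on the coordinate $i$, and a shape in $V$ depends on
finitely many coordinates. So $f$ sends $1$-bounded sets to finite sets, and
is bounded. By Proposition~\ref{prop:bounded}, it is uniformly causal.

Suppose $f=\sem s$ with $s\in G1$. For finite non-empty
$N\subseteq\omega_2$ let $x_N\in V(2^N)$ be the restriction map, and for
$i\in N$ let $w_i\colon2^N\to Z$ send $\chi$ to $z_{\chi(i)}$. Then
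$\hat w_i(x_N)=y_i$. Put
\[
  d_N=\lambda_{2^N}(s[x_N])\,[\,t\mapsto(\sem t(w_i))_{i\in N}\,]\in B(Z^N)\,.
\]
By~\eqref{eq:unfold}, $d_N$ is a coupling of $(\zeta o_i)_{i\in N}$. So it
lies in $H(\{z_0,z_1\}^N)$. By naturality of $\lambda$, $d_{N'}$ projects to
$d_N$ when $N\subseteq N'$. Let $c_{ij}$ be the join of the values of $d_N$
on the tuples with $z_0$ at $i$ and $z_1$ at $j$, for any $N$ containing $i$
and $j$. Likewise, $a_i$ is the join over the tuples with $z_0$ at $i$, and
$b_i$ the join over those with $z_1$ at $i$. Computing in $N=\{i,j,k\}$, we
obtain~\eqref{eq:wurp}, a contradiction.
\end{proof}

\section{Related Work}\label{sec:rw}

The closest work is that of Pous and Rot~\cite{PR19}. The categorical
companion, its comparison with the codensity monad and the notion of
definability all come from there, as does the idea of using a functor of
semantic operations as the syntax of a distributive law. For polynomial
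functors a family is $n$-uniform as soon as its members are
$\equiv_n$-equivalent, and couplings are unique. In that case
Proposition~\ref{prop:law} is their construction, which in turn extends
results for streams~\cite{HKR17} and languages~\cite{RBR16}. We know of no
earlier semantic characterisation of the operations definable by
distributive laws for nondeterministic or probabilistic systems.

Basold, Pous and Rot~\cite{BPR17} construct bounded companions for
accessible functors, by abstract means that do not describe the resulting
operations. Pous, Rot and Turkenburg~\cite{PRT22} base up-to techniques on
causal transformations in place of distributive laws.
Theorem~\ref{thm:analytic} identifies the finitary functors for which this
yields strictly more functions. The compatibility of contextual closure in
the presence of a distributive law is well known~\cite{BPPR17}, and
Proposition~\ref{prop:necessary} is that argument in arbitrary arity.
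Theorem~\ref{thm:lattice} adds the converse.

Equivalences of open terms defined through rules go back to de
Simone~\cite{deSimone85}, and for transition systems they are known to be
finer than equivalence of closed instances~\cite{Rensink00}. Bonchi, van
Bussel, Lee and Rot~\cite{BBLR19} show that for streams the companion
captures equivalence of closed instances. Theorem~\ref{thm:open} determines
the finitary functors for which this is so.

Several ingredients have precedents elsewhere. Realising many distributions
on one probability space is a standard device in probability theory.
Lemma~\ref{lm:sample}(1) is a functorial analogue of Dobbertin's
construction of measures on Boolean algebras for refinement monoids of size
at most $\aleph_1$~\cite{Dobbertin83}. The obstruction at $\aleph_2$ was
found in that setting by Wehrung~\cite{Wehrung98}, and
Theorem~\ref{thm:aleph2} transfers its later form~\cite{PTW98} to
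distributive laws. The two steps of Theorem~\ref{thm:wpb} mirror Gumm and
Schr\"oder's division of weak pullback preservation into inverse images and
kernel pairs~\cite{GS05}. The end of the proof of
Theorem~\ref{thm:analytic} uses Joyal's generic elements~\cite{Joyal86}.

\section{Future work}\label{sec:fw}

As in~\cite{PR19}, the syntax functor of a distributive law is arbitrary
here. Requiring it to be polynomial, as in the classical GSOS format for a
signature, is a further restriction that we have not characterised. The law
of Proposition~\ref{prop:law} also depends on choices, and it would be useful
to know when it can be computed from a description of the operation.

Theorem~\ref{thm:wpb} shows that causality and boundedness do not suffice
for functors that fail to preserve pullbacks weakly, such as those for
automata with negative weights. These functors, and the countable powerset,
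call for invariants other than the ones used here.

\end{document}
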